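\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\underline{\alpha}}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\ldim}{\underline{\dim}_B}
\newcommand{\udim}{\overline{\dim}_B}
\renewcommand{\epsilon}{\varepsilon}

\title[Random box-like self-affine sets: a short proof]{A short proof of the box-counting dimension formula for random box-like self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
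We give a short, self-contained proof of Troscheit's formulae for the almost sure box-counting dimension of random box-like self-affine carpets. Both the homogeneous ($1$-variable) and the random recursive ($\infty$-variable) model are treated under the original hypotheses. The proof includes the existence of the box-counting dimensions of the coordinate projections, and uses only textbook results from ergodic theory and probability.
\end{abstract}

\maketitle

\section{Introduction}

Carpets are among the few self-affine sets whose dimensions can be computed even when they fall below the generic value. Their box-counting dimension is governed by two things: the shapes of the rectangles in the construction, and the size of the projections onto the coordinate axes. Troscheit~\cite{Tro18} showed that this remains true for two standard random constructions. The purpose of this article is to give a simpler proof of his theorems. We first recall where they come from.

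A finite family of contractions of the plane, called an iterated function system (IFS), determines a unique non-empty compact set that is the union of its images under these maps~\cite{Hut}. Bedford~\cite{Bed} and McMullen~\cite{McM} found the dimensions of this set when the maps send the unit square to cells of a rectangular grid. More flexible patterns were treated by Lalley and Gatzouras~\cite{LG}, Feng and Wang~\cite{FW}, and Bara\'nski~\cite{Bar}. Fraser~\cite{Fra} allowed the maps to exchange the axes, and expressed the box-counting dimension of the resulting \emph{box-like} sets through a modified singular value function. Morris~\cite{Mor} later computed the associated pressure as the spectral radius of a $2\times2$ matrix.

On the random side, Gatzouras and Lalley~\cite{GL} studied Bedford--McMullen carpets in which each rectangle chooses its pattern independently, and Gui and Li~\cite{GuiLi} those in which one pattern is chosen for each level. Troscheit's theorems cover all box-like systems in both models. Related later work includes that of Allaart and Jones~\cite{AJ} on graphs of random box-like functions, and that of Barral and Brunet~\cite{BB} on the Hausdorff and packing dimensions of percolation on sponges. We know of no proof in full generality other than the original.

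That proof has three substantial parts, and we replace each of them.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The projections may overlap arbitrarily. The existence of their dimensions is deduced in~\cite{Tro18} from the theory of random graph directed systems in~\cite{Tro17}. We prove it directly, by one induction in the $1$-variable model and by a Galton--Watson process in the $\infty$-variable model.
\item In the $1$-variable model, sums over stopping sets are compared with sums over levels by means of infinite matrices. We use the single inequality~\eqref{eq:cut}, together with an elementary lemma on uniform convergence along orbits.
\item In the $\infty$-variable model, the level sums are analysed as approximate martingales, whose defect has to be controlled. We keep only rectangles of one shape, for which there is no defect, and apply the same Galton--Watson lemma as in~(i).
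\end{enumerate}
No result of \cite{Tro17} or \cite{Tro18} is used.

Several of our devices are borrowed. The modified singular value function and the decomposition along a stopping set are Fraser's~\cite{Fra}, and were used in the random setting in~\cite{Tro18}. Writing that function in terms of two multiplicative weights is the idea behind Morris's formula~\cite{Mor}. Iterating a disjoint family of cylinders is the classical way to treat self-similar sets with overlaps, see Falconer~\cite{Fal} and, for random sets,~\cite{Tro17}. The splitting into good and bad times follows the proofs of the ergodic theorems by Katznelson and Weiss~\cite{KW} and Steele~\cite{Ste}, and Lemma~\ref{lma:uniform} is a form of the usual tempering argument. Passing to rectangles of one shape is familiar from~\cite{FJS} and from the method of types~\cite{Kol}, and embedded Galton--Watson processes are a standard tool for branching random walks~\cite{Big}.

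Section~\ref{sec:notation} sets up both models. The results are stated in Section~\ref{sec:one} for $1$-variable carpets and in Section~\ref{sec:inf} for $\infty$-variable carpets. Section~\ref{sec:examples} works through an example, and Section~\ref{sec:proofs} contains the proofs.

\section{Notation and basic definitions}\label{sec:notation}

We use the maximum norm on $\R^2$. For a bounded set $E$, let $N_\delta(E)$ be the least number of sets of diameter at most $\delta$ that cover $E$. The lower and upper limits of $\log N_\delta(E)/(-\log\delta)$ as $\delta\to0$ are denoted by $\ldim E$ and $\udim E$, and their common value, if there is one, by $\dim_BE$. These limits may be taken along any geometric sequence of scales.

\subsection{Random iterated function systems}
Let $\Delta=[0,1]^2$. An affine map $f$ with $f(\Delta)\subset\Delta$ is \emph{box-like} if its linear part is an invertible diagonal or antidiagonal matrix with entries of modulus less than one. A \emph{box-like random iterated function system} (RIFS) is a finite collection $\{\I_i\}_{i\in\Lambda}$ of finite families of box-like maps, with a probability vector $(p_i)_{i\in\Lambda}$ of positive entries.

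\begin{defn}
The RIFS satisfies the \emph{uniform open rectangle condition (UORC)} if, for each $i$, the images of $(0,1)^2$ under the maps of $\I_i$ are pairwise disjoint.
\end{defn}

\subsection{Codings}
Let $\cA$ be the disjoint union of the families $\I_i$, regarded as an alphabet, and let $\cA^*$ be the set of finite words. A word $e=e_1\dots e_k$ has length $|e|=k$ and codes the map $f_e=f_{e_1}\circ\dots\circ f_{e_k}$. We call $e$ \emph{diagonal} or \emph{antidiagonal} according to the linear part of $f_e$.

A \emph{realisation} is a labelling $\tau\colon\cA^*\to\Lambda$. Let $T_\tau^k$ be the set of words $e_1\dots e_k$ such that $e_j\in\I_{\tau(e_1\dots e_{j-1})}$ for every $j$, and put
\[
T_\tau=\bigcup_{k\ge0}T^k_\tau,\qquad F_\tau=\bigcap_{k\ge0}\bigcup_{e\in T^k_\tau}f_e(\Delta).
\]
The points of $F_\tau$ are those coded by the infinite branches of the tree $T_\tau$. The realisation seen from a word $e$ is $\sigma^e\tau(g)=\tau(eg)$, so that $f_e(F_{\sigma^e\tau})\subset F_\tau$ for $e\in T_\tau$. We consider two laws $\mu$ for $\tau$.

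\begin{defn}
In the \emph{$1$-variable model}, $\tau(e)=\omega_{|e|+1}$, where $\omega\in\Omega=\Lambda^{\N}$ has independent entries with law $(p_i)$. We assume that every $\I_i$ is non-empty and that some $\I_i$ has at least two maps. We identify $\tau$ with $\omega$, so $\sigma^e\tau$ becomes $\sigma^{|e|}\omega$, where $\sigma$ is the left shift.

In the \emph{$\infty$-variable model}, the labels $\tau(e)$ are independent with law $(p_i)$. The families $\I_i$ may be empty, and we assume that the RIFS is \emph{non-extinguishing}, that is, $\sum_ip_i\#\I_i>1$.
\end{defn}

\emph{Non-extinction} is the event $F_\tau\ne\varnothing$. It is certain in the first model and has positive probability in the second. Let $\cF_k$ be generated by the labels of the words of length less than $k$. In both models $T^k_\tau$ is $\cF_k$-measurable and, for $|e|=k$, the realisation $\sigma^e\tau$ has law $\mu$ and is independent of $\cF_k$. In the $\infty$-variable model these realisations are also independent of each other.

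\subsection{Projections}
For an axis $v\in\{x,y\}$, let $v'$ be the other axis and $\pi_v$ the projection onto $v$. Let $I_v(e)=\pi_vf_e(\Delta)$, and let $\ell_v(e)$ be the length of this closed interval. The \emph{shape} of $e$ is the pair $(\ell_x(e),\ell_y(e))$, and its larger and smaller entries are $\alpha_M(e)$ and $\alpha_m(e)$. Fix $0<\la\le\ua<1$ such that $\la\le\ell_v(a)\le\ua$ for all letters $a$ and both axes.

Put $v^e=v$ if $e$ is diagonal, and $v^e=v'$ otherwise. Then $\pi_v\circ f_e$ equals $\pi_{v^e}$ followed by a similarity of ratio $\ell_v(e)$. In particular
\begin{equation}\label{eq:cocycle}
\ell_v(eg)=\ell_v(e)\,\ell_{v^e}(g).
\end{equation}
The \emph{classes} of axes are $\{x\}$ and $\{y\}$ if every letter is diagonal. Otherwise there is a single class $\{x,y\}$. Thus $v$ and $v^e$ always lie in the same class.

The following fact was obtained in~\cite{Tro18} from~\cite{Tro17}. We prove it in Section~\ref{sec:proofs}.

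\begin{prop}\label{prop:proj}
In either model there are constants $s_x,s_y\in[0,1]$ such that $\dim_B\pi_vF_\tau=s_v$ for both axes $v$, almost surely on non-extinction. If some letter is antidiagonal, then $s_x=s_y$.
\end{prop}

\begin{defn}
Let $s(e)=s_v$, where $v$ is an axis with $\ell_v(e)=\alpha_M(e)$. For $s\ge0$, the \emph{modified singular value function} and its level sums are
\[
\psi^s(e)=\alpha_M(e)^{s(e)}\alpha_m(e)^{s-s(e)},\qquad \Psi^k_\tau(s)=\sum_{e\in T^k_\tau}\psi^s(e).
\]
\end{defn}

If $f_e(\Delta)$ is a square, the choice of $v$ does not affect $\psi^s(e)$. In~\cite{Tro18} the exponent $s(e)$ is the upper or lower box-counting dimension of the corresponding projection of $F_\tau$. By Proposition~\ref{prop:proj}, both versions agree with ours almost surely on non-extinction. Directly from the definition,
\begin{equation}\label{eq:lip}
\la^{\,t|e|}\psi^s(e)\le\psi^{s+t}(e)\le\ua^{\,t|e|}\psi^s(e)\qquad(t\ge0).
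\end{equation}
Finally, put $\phi^s_v(e)=\ell_v(e)^{s_v}\ell_{v'}(e)^{s-s_v}$. Let $A_i(s)$ be the $2\times2$ matrix whose $(u,v)$ entry is the sum of $\phi_u^s(a)$ over the letters $a\in\I_i$ with $u^a=v$.

\section{Results for $1$-variable self-affine carpets}\label{sec:one}

The first theorem is the main result of \cite[Section~3]{Tro18}.

\begin{theo}\label{thm:one}
Consider the $1$-variable model for a box-like RIFS satisfying the UORC. For every $s\ge0$, the limit
\[
P(s)=\lim_{k\to\infty}\Psi^k_\omega(s)^{1/k}
\]
exists and is constant almost surely. The function $P$ is continuous and strictly decreasing, there is a unique $s_B$ with $P(s_B)=1$, and $\dim_BF_\omega=s_B$ almost surely.
\end{theo}

As in the deterministic case~\cite{Mor}, the formula can be put in matrix form.

\begin{cor}\label{cor:one}
The number $s_B$ in Theorem~\ref{thm:one} is the unique $s$ for which the almost sure limit of $k^{-1}\log\|A_{\omega_1}(s)\cdots A_{\omega_k}(s)\|$ is zero.
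\end{cor}

\section{Results for $\infty$-variable box-like carpets}\label{sec:inf}

The second theorem is the main result of \cite[Section~4]{Tro18}. The expectation in it must be conditioned on non-extinction, since the level sums of an extinct realisation eventually vanish.

\begin{theo}\label{thm:inf}
Consider the $\infty$-variable model for a non-extinguishing box-like RIFS satisfying the UORC. There is a unique $s_B\ge0$ such that
\begin{equation}\label{eq:inf}
\E\left(\Psi^k_\tau(s_B)^{1/k}\;\middle|\;F_\tau\ne\varnothing\right)\to1\quad\text{as }k\to\infty.
\end{equation}
Almost surely on non-extinction, $\dim_BF_\tau=s_B$ and $\Psi^k_\tau(s_B)^{1/k}\to1$.
\end{theo}

Here the matrix form is explicit.

\begin{cor}\label{cor:inf}
The number $s_B$ in Theorem~\ref{thm:inf} is the unique $s$ for which $\sum_ip_iA_i(s)$ has spectral radius one.
\end{cor}

\section{Examples}\label{sec:examples}

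Divide $\Delta$ into two columns and three rows. Let $\I_1$ consist of three diagonal maps and $\I_2$ of four antidiagonal maps, each family mapping $\Delta$ onto distinct cells and using every row and column. Take $p_1=p_2=1/2$. Both projections are always $[0,1]$, so $s_x=s_y=1$. With $b=3^{1-s}/2$ and $d=2^{1-s}/3$, we have $bd=6^{-s}$ and
\[
A_1(s)=3\begin{pmatrix}b&0\\0&d\end{pmatrix},\qquad A_2(s)=4\begin{pmatrix}0&b\\d&0\end{pmatrix}.
\]
In a non-zero entry of a random product of these matrices, each of $b$ and $d$ occurs with frequency $1/2$, almost surely. The limit in Corollary~\ref{cor:one} is therefore $\frac12\log(12\cdot6^{-s})$, and the $1$-variable carpet has dimension $\log12/\log6\approx1.387$. By Corollary~\ref{cor:inf}, the dimension of the $\infty$-variable carpet solves $3^{2-s}+2^{2-s}+7\cdot6^{-s}=4$, and is approximately $1.404$.

\section{Proofs}\label{sec:proofs}

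Besides Birkhoff's ergodic theorem and the Borel--Cantelli lemma, we use three standard results.
\begin{itemize}[leftmargin=*]
\item \emph{Kingman's theorem}~\cite{Kin}. If $X_k\colon\Omega\to\R$ are measurable, $|X_k|\le Ck$ and $X_{k+l}\le X_k+X_l\circ\sigma^k$, then $X_k/k$ converges almost surely to a constant.
\item \emph{L\'evy's zero--one law}~\cite{Wil}. For every event $G$ in the $\sigma$-algebra generated by the $\cF_k$, we have $\mu(G\mid\cF_k)\to\mathbf 1_G$ almost surely.
\item \emph{Growth of Galton--Watson processes}~\cite{AN}. If $Z_0=1$ and the offspring distribution is bounded with mean $m>1$, then $Z_n/m^n$ converges almost surely to a limit of mean one.
\end{itemize}

We begin with three lemmas common to both models. For $0<\delta<1$, let $\Xi^\delta_\tau$ be the set of words $e\in T_\tau$ with $\alpha_m(e)\le\delta$ that have no proper prefix with this property. Put $k_\delta=\lceil\log\delta/\log\ua\rceil$. Then
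\begin{equation}\label{eq:stop}
\la\delta<\alpha_m(e)\le\delta\quad\text{and}\quad\frac{\log\delta}{\log\la}\le|e|\le k_\delta\qquad(e\in\Xi_\tau^\delta).
\end{equation}
Put $M_\tau(e)=N_{\alpha_m(e)}(f_e(F_{\sigma^e\tau}))$. At the scale of the short side of $f_e(\Delta)$, only the coordinate $v$ along the long side matters, so
\begin{equation}\label{eq:M}
M_\tau(e)=N_{\alpha_m(e)/\alpha_M(e)}(\pi_{v^e}F_{\sigma^e\tau}).
\end{equation}
Among the words $e\in T^k_\tau$ with $\la\delta<\ell_v(e)\le\delta$, choose by a fixed rule a maximal family $D_v^k(\delta)$ whose intervals $I_v(e)$ are pairwise disjoint.

\begin{lma}\label{lma:cover}
For every realisation and every $0<\delta<1$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $N_\delta(F_\tau)\le\sum_{e\in\Xi^\delta_\tau}M_\tau(e)$.
\item Assume the UORC. If no word of $S\subset T_\tau$ is a prefix of another, and $\alpha_m(e)\ge\delta$ for all $e\in S$, then $\sum_{e\in S}M_\tau(e)\le9N_\delta(F_\tau)$.
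\item $N_\delta(\pi_vF_\tau)\le3\sum_{k=1}^{k_\delta}\#D^k_v(\delta)$.
\end{enumerate}
\end{lma}

\begin{proof}
(a) Every infinite branch passes through $\Xi^\delta_\tau$, so the sets $f_e(F_{\sigma^e\tau})$ with $e\in\Xi^\delta_\tau$ cover $F_\tau$.

(b) The rectangles $f_e(\Delta)$, $e\in S$, have disjoint interiors. Those meeting a given set of diameter at most $\delta$ each contain a square of side $\delta$ inside one common square of side $3\delta$. There are thus at most nine of them, and $\sum_{e\in S}N_\delta(f_e(F_{\sigma^e\tau}))\le9N_\delta(F_\tau)$.

(c) Each point of $\pi_vF_\tau$ lies in some $I_v(e)$ with $e\in T_\tau$, $\la\delta<\ell_v(e)\le\delta$ and $1\le|e|\le k_\delta$. By maximality, it is within $\delta$ of $I_v(g)$ for some $g\in D_v^{|e|}(\delta)$.
\end{proof}

\begin{lma}\label{lma:01}
Let $V$ be a class, and let $(G_v)_{v\in V}$ be events such that $\tau\in G_v$ whenever $\sigma^e\tau\in G_{v^e}$ for some $e\in T_\tau$. If one of them has positive probability, then all of them hold almost surely on non-extinction.
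\end{lma}

\begin{proof}
If $V=\{x,y\}$, then $T^1_\tau$ contains an antidiagonal letter with positive probability, so $\mu(G_{v'})>0$ implies $\mu(G_v)>0$. In all cases, therefore, $q=\min_{v\in V}\mu(G_v)>0$. Whenever $T^k_\tau\ne\varnothing$ we have $\mu(G_v\mid\cF_k)\ge q$, and L\'evy's law finishes the proof.
\end{proof}

We will also apply this lemma to a single event $G$, taking $G_v=G$ for all $v$. The next lemma concerns $\psi^s$, and is not used in the proof of Proposition~\ref{prop:proj}.

\begin{lma}\label{lma:mult}
We have $\phi^s_v(eg)=\phi^s_v(e)\phi^s_{v^e}(g)$. If $s\le s_x+s_y$, then $\psi^s=\max_v\phi_v^s$ and $\psi^s(eg)\le\psi^s(e)\psi^s(g)$. If $s\ge s_x+s_y$, then $\psi^s=\min_v\phi_v^s$ and $\psi^s(eg)\ge\psi^s(e)\psi^s(g)$. For every $s$ there is $c=c(s)\ge1$ such that, for all words $e$ and letters $a$, both $\psi^s(ae)$ and $\psi^s(ea)$ lie between $c^{-1}\psi^s(e)$ and $c\,\psi^s(e)$.
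\end{lma}

\begin{proof}
The identity follows from \eqref{eq:cocycle} and $s_{v^e}=s_v$. Now $\psi^s(e)=\phi^s_v(e)$ for the axis $v$ of the long side, and $\phi^s_v/\phi^s_{v'}=(\ell_v/\ell_{v'})^{s_x+s_y-s}$. This identifies $\psi^s$ as the maximum or the minimum. The inequalities follow by taking the maximum or minimum over $v$ in the identity, with $c$ chosen so that $c^{-1}\le\phi_v^s(a)\le c$ for all $a$ and $v$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:one}}

\begin{proof}[Proof of Proposition~\ref{prop:proj} in the $1$-variable model]
Fix a class $V$, and let $s_V$ be the essential supremum of $\max_{v\in V}\udim\pi_vF_\omega$. It suffices to show, for $0<t<s_V$ and $v\in V$, that $\ldim\pi_vF_\omega\ge t$ almost surely.

By Lemma~\ref{lma:01}, almost surely $\udim\pi_vF_\omega>t$ for every $v\in V$. Lemma~\ref{lma:cover}(c), at a suitable small scale, then gives for each $v\in V$ some $k\ge1$ and $D\subset T^k_\omega$ such that
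\begin{equation}\label{eq:good}
\text{the intervals }I_v(e),\ e\in D,\text{ are disjoint and }\sum_{e\in D}\ell_v(e)^t\ge1.
\end{equation}
Let $B$ be the set of $\omega$ for which, for some $v\in V$, this cannot be achieved with $k\le K$. Given $\epsilon>0$, fix $K$ so large that $\mu(B)<\epsilon$. Choose $0<\gamma\le\la^K$ no larger than the distance between any two disjoint intervals $I_v(e)$ and $I_v(g)$ with $|e|,|g|\le K$. Put $b_n(\omega)=\#\{0\le j<n:\sigma^j\omega\in B\}$. We claim that
\begin{equation}\label{eq:ind}
r^tN_r(\pi_vF_\omega)\ge\gamma^t\la^{\,tb_n(\omega)}\qquad\text{for all }\omega\in\Omega,\ v\in V,\ r\ge\ua^{\,n}.
\end{equation}

We use induction on $n$. The claim is trivial for $r\ge\gamma$, which covers all $n\le K$. Let $r<\gamma$. If $\omega\notin B$, take $k\le K$ and $D$ as in \eqref{eq:good}. If $\omega\in B$, take $k=1$ and let $D$ consist of one letter of $T^1_\omega$. In both cases $\sum_{e\in D}\ell_v(e)^t\ge\la^{\,tb_k(\omega)}$. A set of diameter at most $r$ meets at most one of the intervals $I_v(e)$, $e\in D$, and $r/\ell_v(e)\ge\ua^{\,n-k}$. Hence
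\begin{align*}
r^tN_r(\pi_vF_\omega)&\ge\sum_{e\in D}\ell_v(e)^t\Big(\frac r{\ell_v(e)}\Big)^tN_{r/\ell_v(e)}(\pi_{v^e}F_{\sigma^k\omega})\\
&\ge\la^{\,tb_k(\omega)}\gamma^t\la^{\,tb_{n-k}(\sigma^k\omega)}=\gamma^t\la^{\,tb_n(\omega)},
\end{align*}
which proves \eqref{eq:ind}.

By Birkhoff's theorem, $b_n/n\to\mu(B)<\epsilon$ almost surely. Taking $r=\ua^{\,n}$ in \eqref{eq:ind} gives $\ldim\pi_vF_\omega\ge t(1-\epsilon\log\la/\log\ua)$, and $\epsilon$ is arbitrary.
\end{proof}

Words in a stopping set have different lengths, so we need limits that are uniform over shifts of $\omega$.

\begin{lma}\label{lma:uniform}
Let $a_l\colon\Omega\to[0,\infty)$, $l\ge0$, be measurable, with $a_l\circ\sigma\le a_{l+1}$. If $a_l/l$ converges almost surely to a finite constant $\lambda$, then almost surely
\[
\max_{0\le j,l\le n}|a_l(\sigma^j\omega)-\lambda l|=o(n).
\]
\end{lma}

\begin{proof}
Fix $\epsilon>0$. The sets $E_C=\{\omega:|a_l(\omega)-\lambda l|\le\epsilon l+C\text{ for all }l\ge0\}$, $C\in\N$, increase to a set of full measure. By Birkhoff's theorem, almost every $\omega$ lies in some $E_C$ that its orbit visits with positive limiting frequency. The ratio of consecutive visiting times then tends to one. So every $j\le n$ lies between visiting times $i\le j\le i'$ with $i'-i\le d_n$, where $d_n=o(n)$. Setting $a_l=0$ for $l<0$, we have
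\[
a_{l-(i'-j)}(\sigma^{i'}\omega)\le a_l(\sigma^j\omega)\le a_{l+(j-i)}(\sigma^i\omega).
\]
The maximum in the statement is therefore at most $\epsilon n+C+(\lambda+\epsilon)d_n$. Let $\epsilon\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemma~\ref{lma:mult}, Kingman's theorem applies to $\log\Psi^k_\omega(s)$ or to its negative, so $P(s)$ exists and is positive and finite. By \eqref{eq:lip}, $P$ is continuous and decreases strictly to zero. Since $\psi^0\ge1$, we have $P(0)\ge\prod_i(\#\I_i)^{p_i}>1$. Thus $s_B$ exists and is unique.

For any letter $a\in T^1_\omega$, the set $\pi_vF_\omega$ contains a copy of $\pi_{v^a}F_{\sigma\omega}$ scaled by at least $\la$. Also $\Psi^l_{\sigma\omega}(s)\le c\,\Psi^{l+1}_\omega(s)$ and $\Psi_\omega^l(s)\ge c^{-l}$. Lemma~\ref{lma:uniform} therefore applies, for each class $V$ and each $s$, to
\[
\max_{v\in V}\log N_{\la^l}(\pi_vF_\omega),\qquad\min_{v\in V}\log N_{\la^l}(\pi_vF_\omega)\qquad\text{and}\qquad\log\big(c^l\Psi^l_\omega(s)\big).
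\]
Write $\delta^{o(1)}$ for a factor whose logarithm is $o(|\log\delta|)$ as $\delta\to0$. By \eqref{eq:stop} and \eqref{eq:M}, the first two sequences show that almost surely, uniformly in $e\in\Xi^\delta_\omega$,
\[
M_\omega(e)=\delta^{o(1)}\big(\alpha_M(e)/\alpha_m(e)\big)^{s(e)}=\delta^{-s+o(1)}\psi^s(e).
\]
Put $L_\delta(s)=\sum_{e\in\Xi_\omega^\delta}\psi^s(e)$. Lemma~\ref{lma:cover}(a) and (b) give
\begin{equation}\label{eq:sandwich}
N_\delta(F_\omega)\le\delta^{-s+o(1)}L_\delta(s)\le9N_{\la\delta}(F_\omega).
\end{equation}

\emph{Upper bound.} Since $P(s_B)=1$, we have $L_\delta(s_B)\le\sum_{k=0}^{k_\delta}\Psi^k_\omega(s_B)=\delta^{o(1)}$. By \eqref{eq:sandwich}, $\udim F_\omega\le s_B$.

\emph{Lower bound.} Take $s=\min\{s_B,s_x+s_y\}$, so that $P(s)\ge1$ and $\psi^s$ is submultiplicative. Let $n=k_\delta$. Each word of $T^n_\omega$ has exactly one prefix in $\Xi^\delta_\omega$, so
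\begin{equation}\label{eq:cut}
\Psi^n_\omega(s)\le\sum_{e\in\Xi^\delta_\omega}\psi^s(e)\,\Psi^{n-|e|}_{\sigma^{|e|}\omega}(s).
\end{equation}
By Lemma~\ref{lma:uniform} for the third sequence, $\Psi^{n-j}_{\sigma^j\omega}(s)=\delta^{o(1)}P(s)^{n-j}$ uniformly in $0\le j\le n$. Dividing \eqref{eq:cut} by $P(s)^n$ and using $|e|\ge\log\delta/\log\la$, we obtain $L_\delta(s)\ge\delta^{o(1)}P(s)^{\log\delta/\log\la}$. By \eqref{eq:sandwich},
\[
\ldim F_\omega\ge s+\frac{\log P(s)}{|\log\la|}.
\]
The left side is at most $s_x+s_y$, because $F_\omega\subset\pi_xF_\omega\times\pi_yF_\omega$. If $s_B>s_x+s_y$, then $s=s_x+s_y$ and $P(s)>1$, a contradiction. Hence $s=s_B$ and $\ldim F_\omega\ge s_B$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:inf}}

A \emph{selection of level $k\ge1$} is an $\cF_k$-measurable random set $S=S(\tau)\subset T^k_\tau$. Its iterates are $S_1=S$ and
\[
S_{n+1}=\{eg:e\in S_n,\ g\in S(\sigma^e\tau)\}\subset T_\tau^{(n+1)k}.
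\]

\begin{lma}\label{lma:gw}
Let $S$ be a selection with $m=\E\#S>1$, and let $G$ be an event of positive probability. Then, with positive probability,
\[
\liminf_{n\to\infty}m^{-n}\#\{e\in S_n:\sigma^e\tau\in G\}>0.
\]
\end{lma}

\begin{proof}
The numbers $Z_n=\#S_n$ form a Galton--Watson process with bounded offspring, so $Z_n/m^n\to W$ almost surely, where $\E W=1$. Given $\cF_{nk}$, the count $Y_n$ in the statement is binomial with parameters $Z_n$ and $q=\mu(G)$. Hence
\[
\E\sum_nm^{-2n}(Y_n-qZ_n)^2\le\sum_nm^{-n}<\infty,
\]
and $Y_n/m^n\to qW$ almost surely.
\end{proof}

Any selection $S$ can be \emph{made diagonal} as follows. If its diagonal words contribute at least half of $\E\#S$, keep only those. Otherwise fix an antidiagonal letter $a$ and use the words $ea\in T_\tau$ with $e\in S$ antidiagonal. The result is a selection of diagonal words, of expected size at least $\frac p2\E\#S$, where $p=\min_ip_i$. Disjointness of the intervals $I_v(e)$ is preserved, and so is the property of having one fixed shape. Side lengths shrink by a factor of at most $1/\la$.

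We will also use a consequence of Markov's inequality and the Borel--Cantelli lemma: for non-negative random variables $X_n$,
\begin{equation}\label{eq:markov}
\limsup_nX_n^{1/n}\le\limsup_n(\E X_n)^{1/n}\quad\text{almost surely.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:proj} in the $\infty$-variable model]
For a class $V$, put
\begin{equation}\label{eq:sV}
s_V=\max_{v\in V}\,\limsup_{r\to0}\frac{\log\E N_r(\pi_vF_\tau)}{-\log r}\in[0,1].
\end{equation}
By \eqref{eq:markov} along the scales $2^{-n}$, almost surely $\udim\pi_vF_\tau\le s_V$ for $v\in V$.

Let $0<t<s_V$. For some $v\in V$ there are arbitrarily small $r$ with $\E N_r(\pi_vF_\tau)\ge r^{-t}$. By Lemma~\ref{lma:cover}(c), one of the selections $D^k_v(r)$ has expected size at least $r^{-t}/(3k_r)$. Make it diagonal and call the result $S$. Then $m=\E\#S\ge pr^{-t}/(6k_r)$, which exceeds one for small $r$. The intervals $I_v(e)$, $e\in S_n$, are disjoint and have length at least $(\la^2r)^n$, so a set of this diameter meets at most three of them. Such an interval meets $\pi_vF_\tau$ whenever $F_{\sigma^e\tau}\ne\varnothing$. Lemma~\ref{lma:gw}, with $G$ the event of non-extinction, gives
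\[
\ldim\pi_vF_\tau\ge\frac{\log m}{-\log(\la^2r)}
\]
with positive probability. By Lemma~\ref{lma:01}, this holds for every axis in $V$, almost surely on non-extinction. Let $r\to0$ and then $t\to s_V$. The proposition follows, with $s_v=s_V$ for $v\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Put $Q(s)=\limsup_k(\E\Psi^k_\tau(s))^{1/k}$. Since $\psi^0\ge1$, we have $Q(0)\ge\sum_ip_i\#\I_i>1$. By \eqref{eq:lip}, $Q$ is continuous and decreases strictly to zero. Define $s_B>0$ by $Q(s_B)=1$.

\emph{Upper bound.} Let $\epsilon>0$ and $s=s_B+\epsilon$. The event $e\in\Xi^\delta_\tau$ is independent of $\sigma^e\tau$. By \eqref{eq:M} and \eqref{eq:sV}, there is a constant $C$ such that, for every word with $\alpha_m(e)>\la\delta$,
\[
\E M_\tau(e)\le C\big(\alpha_M(e)/\alpha_m(e)\big)^{s(e)+\epsilon}\le C(\la\delta)^{-s-\epsilon}\psi^s(e).
\]
Lemma~\ref{lma:cover}(a) now gives
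\[
\E N_\delta(F_\tau)\le C(\la\delta)^{-s-\epsilon}\sum_{k\ge0}\E\Psi^k_\tau(s),
\]
and the series converges because $Q(s)<1$. By \eqref{eq:markov}, $\udim F_\tau\le s_B$ almost surely. Projections do not increase dimension, so $s_x,s_y\le s_B$.

\emph{Lower bound.} The last inequality gives $\psi^{s_B}(e)\le\alpha_M(e)^{s_B}\le\ua^{\,s_B|e|}$. By \eqref{eq:lip}, we therefore have $\psi^s\le1$ on all words once $s<s_B$ is close enough to $s_B$. Fix such an $s$.

Each side length of a word of length $k$ is a product of $k$ numbers from a set of size at most $2\#\cA$. These words thus have at most $(k+1)^{4\#\cA}$ shapes. Since $Q(s)>1$, for some $k\ge1$ the words of a single shape contribute more than $2c/p$ to $\E\Psi^k_\tau(s)$, where $c$ is as in Lemma~\ref{lma:mult}. Make this selection diagonal. We obtain a selection $S$, of level $k'$ say, whose words are diagonal and have one shape $(w,h)$. If $m=\E\#S$ and $\theta$ is the common value of $\psi^s$ on these words, then
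\[
m\theta>1.
\]
As $\theta\le1$, we have $m>1$. By symmetry assume $w\ge h$, so that $\theta=w^{s_x}h^{s-s_x}$. Every word of $S_n$ is diagonal, has shape $(w^n,h^n)$, and satisfies $\psi^s(e)=\theta^n$.

Let $\epsilon>0$. By Proposition~\ref{prop:proj}, for some $\eta>0$ the event
\[
G=\{N_r(\pi_xF_\tau)\ge\eta r^{-s_x+\epsilon}\text{ for all }0<r\le1\}
\]
has positive probability. By Lemma~\ref{lma:gw}, with positive probability there is $\kappa>0$ such that, for all large $n$, at least $\kappa m^n$ words $e\in S_n$ have $\sigma^e\tau\in G$. For these $n$, Lemma~\ref{lma:cover}(b) and \eqref{eq:M} give
\[
9N_{h^n}(F_\tau)\ge\kappa\eta\,m^n(w/h)^{n(s_x-\epsilon)}\ge\kappa\eta\,(m\theta)^nh^{-n(s-\epsilon)},
\]
and also $\Psi_\tau^{nk'}(s)\ge\kappa(m\theta)^n$. Since $\Psi_\tau^{j+1}(s)\le c\,\#\cA\cdot\Psi^j_\tau(s)$, we conclude that with positive probability
\[
\ldim F_\tau\ge s-\epsilon\qquad\text{and}\qquad\Psi^j_\tau(s)\to\infty\text{ as }j\to\infty.
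\]
Both properties pass from $\sigma^e\tau$ to $\tau$ when $e\in T_\tau$, the second by Lemma~\ref{lma:mult}. By Lemma~\ref{lma:01}, they hold almost surely on non-extinction. Letting $\epsilon\to0$ and $s\to s_B$, and using \eqref{eq:lip}, we get $\ldim F_\tau\ge s_B$ and $\liminf_j\Psi^j_\tau(s_B)^{1/j}\ge1$.

Finally, $\limsup_j\Psi^j_\tau(s_B)^{1/j}\le Q(s_B)=1$ almost surely by \eqref{eq:markov}. Hence $\Psi^j_\tau(s_B)^{1/j}\to1$ almost surely on non-extinction. These variables are bounded by $c(s_B)\#\cA$, so \eqref{eq:inf} follows by bounded convergence. By \eqref{eq:lip}, it holds for no other exponent.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:one} and~\ref{cor:inf}]
By the identity in Lemma~\ref{lma:mult}, the entries in row $v$ of $A_{\omega_1}(s)\cdots A_{\omega_k}(s)$ sum to $\sum_{e\in T^k_\omega}\phi^s_v(e)$. Likewise, those in row $v$ of $(\sum_ip_iA_i(s))^k$ sum to $\E\sum_{e\in T^k_\tau}\phi^s_v(e)$. The limit in Corollary~\ref{cor:one} exists by Kingman's theorem. Both it and the spectral radius in Corollary~\ref{cor:inf} are strictly decreasing in $s$, since $\phi_v^s$ also satisfies \eqref{eq:lip}. For $s\le s_x+s_y$ we have $\psi^s=\max_v\phi^s_v$, so they equal $\log P(s)$ and $Q(s)$ respectively. This range contains $s_B$, because the carpet lies in the product of its projections.
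\end{proof}

\end{document}
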